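\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{order}[thm]{}
\numberwithin{equation}{thm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
{\Large\bf A short proof of the extension theorem for inertial blocks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract}\quad
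We give a short proof of the theorem of Zhang and Zhou on extensions of inertial blocks. The required bimodule is cut out of an explicit induced module by a single idempotent, lifted through the Brauer homomorphism.

\section{Introduction}

\begin{order}
Fix a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $p>0$. Let $H$ be a normal subgroup of a finite group $G$, and let $b$ be a $G$-stable block of $\cO H$. Choose a $p$-subgroup $P$ of $G$ which is maximal subject to $\Br_P(b)\neq0$. Then $Q=P\cap H$ is a defect group of $b$ \cite[Proposition 5.3]{KP}. Put
\[
\GG=N_G(Q),\qquad \HH=N_H(Q),\qquad K=(H\times\HH)\Delta(\GG),
\]
where $\Delta$ denotes the diagonal, and write $\bb$ for the Brauer correspondent of $b$ in $\HH$. A Morita equivalence between two blocks is \emph{basic} if its bimodule has an endopermutation source \cite[\S7]{P4}. A block is \emph{inertial} if it is basically Morita equivalent to its Brauer correspondent \cite[2.16]{P5}.
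\end{order}

\begin{order}
The structure of $\cO Gb$ was determined for nilpotent $b$ by K\"ulshammer and Puig \cite{KP} (see also \cite{PZ}), and for inertial $b$ and a $p'$-group $G/H$ by Zhou \cite{Z}. Cocone\c t, Marcus and Todea \cite{CMT} reproved both results by splitting Clifford extensions of bimodules. Zhang and Zhou then obtained the following theorem \cite[Theorem 1.3]{ZZ}, of which we give a new proof.
\end{order}

\begin{thm}\label{Main}
Suppose that $P$ is abelian and that $b$ is inertial when viewed as a block of $PH$. Then some $\cO K$-module $M$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\Res^K_{H\times\HH}(M)$ induces a basic Morita equivalence between $\cO Hb$ and $\cO\HH\bb$.
\item[\rm(ii)] $\Ind_K^{G\times\GG}(M)$ induces a Morita equivalence between $\cO Gb$ and $\cO\GG\bb$, and each of its indecomposable summands induces a basic Morita equivalence between the blocks to which it belongs.
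\end{enumerate}
\end{thm}

\begin{order}
The proof in \cite{ZZ} first determines the graded source algebra of $\cO Gb$. For this, a K\"ulshammer--Puig group is lifted into the units of an algebra through an infinite sequence of cohomological steps, and two central extensions of it are compared.

We construct $M$ directly. Let $(Q,e)$ be a maximal $b$-Brauer pair, $T=N_G(Q,e)$ and $L=T\cap H$. We induce a tensor product of relative syzygies from $P$ to $T$, obtaining a module $W$, and find a full $T$-fixed idempotent $\epsilon$ of $\End_\cO(W)\otimes\cO Hb$ whose corner algebra is $\cO Le$. Its image under $\Br_Q$ is given by a formula, and it lifts because it lies in the Brauer quotient of a $p$-permutation module. The theorem follows formally.

Besides textbook facts on blocks and $G$-algebras, we quote Puig's reformulation of the hypothesis (paragraph \ref{Hyp}) and Dade's classification of the endopermutation modules of abelian $p$-groups (paragraph \ref{Dade}). We use no result of \cite{ZZ}, no structure theorem for nilpotent blocks or their extensions, and no group cohomology. The description of the source algebra in \cite[Theorem 5.16]{ZZ} is neither needed nor reproved.
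\end{order}

\begin{order}
Several ideas come from earlier work. Cancelling an endopermutation source by a tensor product is due to Puig \cite{P3} and is also used in \cite{ZZ}. Lifting summands through the Brauer construction goes back to Brou\'e \cite{Br}. Its use with fusion-stable endopermutation sources, as in Lemma \ref{Perm}, follows Biland \cite{Bi} and Linckelmann \cite{L}. Lemma \ref{Fusion} is Burnside's fusion argument (compare \cite[Lemma 3.3]{ZZ}), and Lemma \ref{Slash} is an instance of Dade's splitting theorem \cite{P2}. The map in Theorem \ref{Corner} is a twisted form of the embedding of \cite{ALR}. Section 5 is the usual passage to graded equivalences \cite[Theorem 5.1.2]{M}, followed by the Fong--Reynolds reduction.
\end{order}

\section{Notation and terminology}

\begin{order}
Modules and algebras are free of finite rank over $\cO$ or over $k$. We write $\bar Y=k\otimes_\cO Y$, and usually keep the same name for an element and its reduction. The dual of $Y$ is $Y^*$, the radical of an algebra $\cA$ is $J(\cA)$, and $[X/R]$ is a set of coset representatives. Groups act on the left. For idempotents, $u\le v$ means $uv=u=vu$, and $u$ is \emph{full} in $\cA$ if $\cA u\cA=\cA$. By Nakayama's lemma, fullness can be tested in $\bar\cA$.

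Idempotents lift along a surjective algebra homomorphism. Such a homomorphism induces a bijection from the conjugacy classes of primitive idempotents outside its kernel to those of the target \cite[\S3]{T}.
\end{order}

\begin{order}\label{Brauer}
Let $X$ be a finite group, $R$ a $p$-subgroup and $Y$ a module for $X$. We denote the Brauer quotient by $\Br_R:Y^R\to Y(R)$ and identify $(\cO H)(R)$ with $kC_H(R)$ for $R\le G$. If $R$ permutes a basis of $Y$, the fixed basis elements give a basis of $Y(R)=\bar Y(R)$. On such modules the Brauer quotient commutes with tensor products.

A \emph{$p$-permutation module} is a summand of a permutation module; for a $p$-group it is again a permutation module \cite[\S27]{T}. Taking orbit sums of $R$-fixed basis elements shows:
\begin{equation}\label{Onto}
\text{if $Y$ is a $p$-permutation module and $R\trianglelefteq X$, then } \Br_R(Y^X)=Y(R)^X .
\end{equation}
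For $R=1$ this says that $Y^X\to\bar Y^X$ is onto.
\end{order}

\begin{order}\label{Defect}
A \emph{local pointed group} $R_\gamma$ on an $X$-algebra $\cA$ consists of a $p$-subgroup $R$ and a conjugacy class $\gamma$ of primitive idempotents of $\cA^R$ with $\Br_R(\gamma)\ne\{0\}$. Suppose that $\cA^X$ is a local ring and that $\cA(R')=0$ for all $p$-subgroups $R'>R$. Then $R_\gamma$ is a \emph{defect pointed group}. It satisfies $1\in\Tr_R^X(\cA^R\gamma\cA^R)$, and any two defect pointed groups are $X$-conjugate (\cite[Theorem 1.2]{P1}, \cite[\S18]{T}).
\end{order}

\begin{order}\label{Dade}
Let $R$ be a $p$-group. A module $V$ for $R$ is an \emph{endopermutation module} if $\End(V)$ has an $R$-stable basis. An endopermutation $kR$-module is \emph{capped} if it has an indecomposable summand with vertex $R$. All such summands are then isomorphic to one module $D$, the \emph{cap}, and $\End_k(D)(R)\cong k$. Capped modules with the same cap define the same element $[V]$ of the Dade group of $R$, whose addition is given by the tensor product, with $-[V]=[V^*]$ \cite[\S\S28--29]{T}.

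Now let $R$ be abelian. For $S<R$ let $\Omega_S$ be the kernel of the augmentation $\cO[R/S]\to\cO$. Then $\End_\cO(\Omega_S)$ is the direct sum of $\cO$ and a free $\cO[R/S]$-module. Dade proved that the Dade group of $R$ is the direct sum of the cyclic groups generated by the classes $[\bar\Omega_S]$. The order of $[\bar\Omega_S]$ is $1$ if $|R/S|=2$, is $2$ if $R/S$ is cyclic of larger order, and is infinite otherwise \cite[II, Theorem 12.5]{D}.
\end{order}

\begin{lem}\label{Syzygy}
Let $R$ be an abelian $p$-group, $F\le\Aut(R)$, and $R_0$ an $F$-stable subgroup of $R$. Let $V$ be a capped endopermutation $kR$-module with $F$-stable class. There is an $\cO(R\rtimes F)$-module $U$, which is a capped endopermutation module for $R$, such that $\End_\cO(U)(R_0)\cong k$ and $R_0$ acts trivially on the cap of $\bar U\otimes V$.
\end{lem}

\begin{proof}
Write $[V]=-\sum_S n_S[\bar\Omega_S]$, taking $n_S$ nonnegative and less than the order of $[\bar\Omega_S]$ when that order is finite. These coefficients are unique, so $n_{f(S)}=n_S$ for $f\in F$. Set
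\[
U=\bigotimes_{S\not\supseteq R_0}\Omega_S^{\otimes n_S},
\]
where a negative power means a power of the dual. Each $f\in F$ acts on $U$ by permuting the factors through the natural maps $\Omega_S\to\Omega_{f(S)}$. For $S\not\supseteq R_0$ the group $R_0$ has no fixed point on $R/S$, so $\End_\cO(\Omega_S)(R_0)\cong k$. Hence $\End_\cO(U)(R_0)\cong k$. Finally, $\bar U\otimes V$ has the same cap as $\bigotimes_{S\supseteq R_0}\bar\Omega_S^{\otimes(-n_S)}$, on which $R_0$ acts trivially.
\end{proof}

\section{Local structure of the extension}

From now on $P$ is abelian.

\begin{order}\label{Pairs}
Fix a local pointed group $P_\gamma$ on $\cO Hb$ and $i\in\gamma$, and put $N=N_G(P_\gamma)$. Let $R\le P$. By \eqref{Onto}, $\Br_R(i)$ is primitive in $(kC_H(R))^P$, so it lies under the sum of one $P$-orbit of blocks of $kC_H(R)$. This orbit has length one because $\Br_P(i)\neq0$. Thus $\Br_R(i)\le e_R$ for a $P$-stable block $e_R$ of $kC_H(R)$.

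Suppose that $PC_H(R)\le X\le N_G(R,e_R)$. Then $(kC_H(R)e_R)^X$ is local. Since $e_R\le\Br_R(b)$, the maximality of $P$ gives $\Br_{P'}(e_R)=0$ for every $p$-subgroup $P'>P$ of $X$. So $P$ and $\Br_R(i)$ determine a defect pointed group of the $X$-algebra $kC_H(R)e_R$.
\end{order}

\begin{lem}\label{Fusion}
If $t\in G$, $R\le P\cap{}^tP$ and $e_R\Br_R({}^ti)\neq0$, then $t\in C_G(R)N$.
\end{lem}

\begin{proof}
Let $X$ be the stabilizer of $e_R$ in $C_G(R)$. Apply paragraph \ref{Pairs} to $(P,i)$ and to $({}^tP,{}^ti)$. Both abelian groups $P$ and ${}^tP$ lie in $X$, and we obtain two defect pointed groups of the $X$-algebra $kC_H(R)e_R$. Hence there is $z\in X$ such that ${}^zP={}^tP$ and such that $\Br_R({}^zi)$ and $\Br_R({}^ti)$ are conjugate in $(kC_H(R))^{{}^tP}$. By \eqref{Onto}, ${}^zi$ and ${}^ti$ are conjugate in $(\cO H)^{{}^tP}$. That is, $z^{-1}t\in N$.
\end{proof}

\begin{order}\label{Local}
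Put
\[
C=C_H(Q),\qquad e=e_Q,\qquad T=N_G(Q,e),\qquad L=T\cap H,
\]
and write $e$ also for its lift to $\cO C$. As $(Q,e)$ is a maximal $b$-Brauer pair, $kCe$ has just one simple module, $\bb$ is the sum of the $\HH$-conjugates of $e$, and $G=HT$ by the Frattini argument. The group $N$ normalizes $Q=P\cap H$ and fixes $e$, so $N\le T$.
\end{order}

\begin{order}\label{Type}
Say that a $(kQ,kQ)$-bimodule is \emph{of type $L$} if it is isomorphic to a direct sum of bimodules $kQx$ with $x\in L$. By the Krull--Schmidt theorem, this property passes to summands. For example, $kLe$ is of type $L$.

If a $Q$-interior $k$-algebra $\cA$ is of type $L$, then $J(kQ)\cA=\cA J(kQ)$ is a nilpotent ideal. It contains $\Tr_R^Q(\cA^R)$ for all $R<Q$. So $\Br_Q$ kills no nonzero idempotent of $\cA^Q$.
\end{order}

\begin{lem}\label{Test}
Let $f:Y\to Y'$ be a homomorphism of $(kL,kL)$-bimodules whose restrictions to $Q$ are of type $L$. If $f$ induces a bijection $Y(\Delta Q)\to Y'(\Delta Q)$, then $f$ is bijective.
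\end{lem}

\begin{proof}
For $x\in L$ let $\Delta_x=\{({}^xq,q):q\in Q\}$. Left multiplication by $x$ shows that $f$ induces a bijection $Y(\Delta_x)\to Y'(\Delta_x)$. Both $Y$ and $Y'$ have $(Q\times Q)$-stable bases in which every stabilizer is some $\Delta_x$. These groups all have order $|Q|$, so
\[
\dim Y=\sum_{x\in[L/C]}\dim Y(\Delta_x)=\sum_{x\in[L/C]}\dim Y'(\Delta_x)=\dim Y'.
\]
Each basis element of $Y'$ is fixed by some $\Delta_x$, and so lies in $f(Y)$ modulo traces from proper subgroups of $\Delta_x$. Such traces belong to $J(k[Q\times Q])Y'$. By Nakayama's lemma, $f$ is onto.
\end{proof}

\section{An induced algebra}

In this section and the next, $b$ is inertial as a block of $PH$.

\begin{order}\label{Up}
Let $\cD^+$ be a $P$-interior algebra with a $P$-stable subalgebra $\cD$, containing the image of $Q$, such that $\cD^+=\bigoplus_{x\in[P/Q]}\cD x$. Since $P$ is abelian, $(\cD^+)^P=\bigoplus_x\cD^Px$. Each $x-1$ is central in this algebra and nilpotent modulo $J(\cO)$. So $\cD^P$ and $(\cD^+)^P$ have the same semisimple quotient, and the inclusion induces a bijection between their conjugacy classes of idempotents which preserves primitivity. For an idempotent $u\in\cD^P$ we have
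\[
u\cD^+u=\bigoplus_x(u\cD u)x\qquad\text{and}\qquad \cD^+u\cD^+=\bigoplus_x(\cD u\cD)x .
\]
In particular, $u$ is full in $\cD$ if and only if it is full in $\cD^+$.
\end{order}

\begin{order}\label{Hyp}
By its choice, $P$ is a defect group of $b$ in $PH$. Apply paragraph \ref{Up} to $\cO Hb\subset\cO[PH]b$. It shows that $i$ is a source idempotent of $\cO[PH]b$, so that $i$ is full in both algebras. It also shows that the inertial quotient $E\le\Aut(P)$ of this block is induced by $N\cap PH=P(N\cap H)$, and hence by $N\cap H\le L$.

Puig's characterization of inertial blocks \cite[2.16.2]{P5}, which is also the starting point of \cite[4.1]{ZZ}, gives over $k$ an isomorphism of $P$-interior algebras
\begin{equation}\label{Source}
i\,k[PH]\,i\cong\End_k(V)\otimes\cE .
\end{equation}
Here $V$ is an indecomposable capped endopermutation $kP$-module, and $\cE$ is a twisted group algebra of $P\rtimes E$. Thus $\cE=\bigoplus_{y\in E}kP\hat y$ for units $\hat y$ acting on $P$ as $y$ does, and so $\cE$ is of type $L$.

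The module $V$ is $N$-stable. Indeed, $P$ acts trivially on the simple $\cE$-modules, so every simple module of the algebra \eqref{Source} restricts to $P$ as a sum of copies of $V$. For $n\in N$ there is a unit $a\in(\cO H)^P$ with ${}^{an}i=i$. Conjugation by $an$ is an automorphism of $i\,k[PH]\,i$ which acts on $P$ as $n$ does. It permutes the simple modules, whence ${}^nV\cong V$.
\end{order}

\begin{order}\label{Setup}
Apply Lemma \ref{Syzygy} to $P$, its subgroup $Q$, the automorphisms induced by $N$, and $V$. We obtain an $N$-stable endopermutation $\cO P$-module $U$ such that $\End_\cO(U)(Q)\cong k$ and $Q$ acts trivially on the cap $V_0$ of $\bar U\otimes V$. Put
\[
W=\Ind_P^T(U)=\bigoplus_{t\in[T/P]}tU,\qquad \Lambda=\End_\cO(W)\otimes\cO Hb .
\]
Let $\pi\in\End_\cO(W)$ be the projection onto $U$, and identify $\End_\cO(U)$ with $\pi\End_\cO(W)\pi$. The group $T$ acts diagonally on $\Lambda$. Elements of $\cO L$ multiply elements of $\Lambda$ through the linear extension of $x\mapsto x_W\otimes xb$ $(x\in L)$.

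Since $U$ is $N$-stable, Lemma \ref{Fusion} gives, for $t\in T$ and $R\le P\cap{}^tP$,
\begin{equation}\label{Stable}
e_R\Br_R({}^ti)\ne0\quad\Longrightarrow\quad tU\cong U\ \text{ as $\cO R$-modules.}
\end{equation}
For $R=Q$ this applies to every $t\in T$.
\end{order}

\begin{lem}\label{Idem}
There is an idempotent $u\le\pi\otimes i$ in $\Lambda^P$ which is full in $\Lambda$ and for which $u\bar\Lambda u$ is of type $L$.
\end{lem}

\begin{proof}
Let $\cD=\End_\cO(U)\otimes i\cO Hi$ and $\cD^+=\End_\cO(U)\otimes i\cO[PH]i$. By \eqref{Source},
\[
\bar\cD^+\cong\End_k(\bar U\otimes V)\otimes\cE .
\]
A $kP$-linear projection onto $V_0$ gives a full $P$-fixed idempotent of $\bar\cD^+$ with corner $\End_k(V_0)\otimes\cE$. This corner is of type $L$, because $Q$ acts trivially on $V_0$. By paragraph \ref{Up} the idempotent is conjugate in $(\bar\cD^+)^P$ to one in $\bar\cD^P$, which lifts to an idempotent $u\in\cD^P$ by \eqref{Onto}. Paragraph \ref{Up} also shows that $u\bar\Lambda u=u\bar\cD u$ is a bimodule summand of $u\bar\cD^+u$, and that $u$ is full in $\cD$. Finally, $\cD$ is the corner of $\Lambda$ at the full idempotent $\pi\otimes i$.
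\end{proof}

The idempotents ${}^tu$, $t\in[T/P]$, are orthogonal because the ${}^t\pi$ are. We set
\[
w=\Tr_P^T(u),\qquad A=w\Lambda w .
\]

\begin{lem}\label{Perm}
The $T$-algebra $A$ is a $p$-permutation $\cO T$-module.
\end{lem}

\begin{proof}
As $w\le\Tr_P^T(\pi\otimes i)$, the $\cO T$-module $A$ is a summand of
\[
\bigoplus_{s,t\in[T/P]}\Hom_\cO(tU,sU)\otimes{}^si\,\cO H\,{}^ti .
\]
This is a direct sum of modules induced from the $\cO S$-modules $\Hom_\cO(tU,U)\otimes i\,\cO H\,{}^ti$, where $S=P\cap{}^tP$. The second factor is a summand of $\cO H$ under conjugation, so it is a direct sum of modules $\Ind_R^S(\cO)$. For each $R$ that occurs,
\[
0\neq(i\,\cO H\,{}^ti)(R)=\Br_R(i)\,kC_H(R)\Br_R({}^ti).
\]
Hence \eqref{Stable} applies, and $\Hom_\cO(tU,U)\otimes\Ind_R^S(\cO)\cong\Ind_R^S(\End_\cO(U))$ is a permutation module.
\end{proof}

\begin{lem}\label{Slash}
There is an isomorphism $\End_\cO(W)(Q)\cong\End_k(k[T/P])$ of $C$-interior $T$-algebras under which $\Br_Q(\pi)$ is the projection onto the line spanned by the coset $P$.
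\end{lem}

\begin{proof}
By \eqref{Stable}, $\Res^P_Q(\bar U)$ is $T$-stable. Let $D$ be its cap. Apply Lemma \ref{Syzygy} to its dual, with $R=R_0=Q$ and with $F$ the image of $T$ in $\Aut(Q)$. Reduction to $k$ gives a $k(Q\rtimes F)$-module $U_0$ with cap $D$ and $\End_k(U_0)(Q)\cong k$. As $kQ$-modules, $U_0$ and each $t\bar U$ therefore consist of one copy of $D$ and of summands with smaller vertices. The latter contribute nothing to Brauer quotients at $Q$. Hence
\[
I=\Hom_k(U_0,\bar W)(Q)=\bigoplus_{t\in[T/P]}\Hom_k(U_0,t\bar U)(Q)
\]
is a direct sum of lines, and composition identifies $\End_\cO(W)(Q)$ with $\End_k(I)$.

Let $T$ act on $U_0$ through $F$, and on $I$ by $f\mapsto tft^{-1}$. The identification is $T$-equivariant. It respects the interior structures because $C$ acts trivially on $U_0$. The group $T$ permutes the lines as it permutes $T/P$, and the $p$-group $P$ acts trivially on the line that it indexes. So $I\cong k[T/P]$.
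\end{proof}

\begin{lem}\label{Quotient}
All primitive idempotents of $A(Q)$ are conjugate. There is an idempotent $\epsilon_0\in A(Q)^T$ such that $y\mapsto y\epsilon_0$ is an isomorphism $kCe\cong\epsilon_0A(Q)\epsilon_0$.
\end{lem}

\begin{proof}
By Lemma \ref{Slash}, $\Lambda(Q)$ is the endomorphism algebra of the right $kC$-module $k[T/P]\otimes kC\Br_Q(b)$. Put $j=\Br_Q(i)$. The idempotent $\Br_Q(\pi)\otimes j$ is primitive in $\Lambda(Q)^P$, and $\Br_Q(u)\neq0$ by paragraph \ref{Type}. So $\Br_Q(u)=\Br_Q(\pi)\otimes j$, and
\[
A(Q)=\End_{kC}(Z),\qquad\text{where}\quad Z=\bigoplus_{t\in[T/P]}tP\otimes{}^tj\,kC .
\]
The module $Z$ is projective over $kCe$, which has one simple module. This proves the first assertion.

The action of $T$ on $A(Q)$ comes from its action ${}^x(tP\otimes y)=xtP\otimes{}^xy$ on $Z$. The image of $c\in C$ in $A(Q)$ is the map $z\mapsto({}^cz)c$. By paragraphs \ref{Defect} and \ref{Pairs}, $e$ is a sum of elements $\Tr_P^T(a'ja)$ with $a,a'\in(kCe)^P$. One of them is a unit of the local ring $(kCe)^T$, so we can choose $a,a'$ with $\Tr_P^T(a'ja)=e$. Define
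\[
\sigma:kCe\to Z,\quad y\mapsto\sum_{t\in[T/P]}tP\otimes{}^t(ja)\,y,
\qquad\quad
\rho:Z\to kCe,\quad tP\otimes y\mapsto{}^ta'\,y .
\]
These maps commute with $T$ and with right multiplication by $C$, and $\rho\sigma=1$. Thus $\epsilon_0=\sigma\rho$ is a $T$-fixed idempotent whose corner is the endomorphism algebra of the right module $kCe$. Under this identification $c\epsilon_0$ is the map $y\mapsto({}^cy)c=cy$, as required.
\end{proof}

\begin{thm}\label{Corner}
There is an idempotent $\epsilon\in\Lambda^T$, full in $\Lambda$, such that
\[
\psi:\cO Le\longrightarrow\epsilon\Lambda\epsilon,\qquad y\longmapsto y\epsilon,
\]
is an algebra isomorphism.
\end{thm}

\begin{proof}
Write $w$ as a sum of orthogonal primitive idempotents of $\bar A^Q$, each lying under some ${}^tu$. By Lemma \ref{Idem}, paragraph \ref{Type} and conjugation by $t$, none of them is killed by $\Br_Q$. By Lemma \ref{Quotient} they are all conjugate in $\bar A^Q$ to one idempotent $v\le u$. So the $Q$-interior algebra $\bar A$ is a full matrix algebra over $v\bar Av$, which is a bimodule summand of $u\bar\Lambda u$. Consequently $\bar A$ is of type $L$, and every nonzero idempotent of $\bar A^Q$ is full in $\bar A$.

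By Lemma \ref{Perm} and \eqref{Onto}, $\epsilon_0$ lifts to an idempotent $\epsilon\in A^T$. It is full in $A$, and hence in $\Lambda$ because $u\in A$. Since $\epsilon$ commutes with $L$, the map $\psi$ is multiplicative and is a homomorphism of $(\cO L,\cO L)$-bimodules. Its reduction $kLe\to\epsilon\bar A\epsilon$ is a map between bimodules of type $L$, and it is bijective on the Brauer quotients at $\Delta Q$ by Lemma \ref{Quotient}. By Lemma \ref{Test} this reduction is bijective, and therefore so is $\psi$.
\end{proof}

\section{Proof of the main result}

\begin{order}
Let $\tilde\Lambda=\End_\cO(W)\otimes\cO Gb$, a $T$-interior algebra through $t\mapsto t_W\otimes tb$. Since $G=HT$, we have $\tilde\Lambda=\bigoplus_{t\in[T/L]}\Lambda t$. The idempotent $\epsilon$ of Theorem \ref{Corner} commutes with $T$. Hence it is full in $\tilde\Lambda$, and $\psi$ extends to an isomorphism
\[
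\cO Te=\bigoplus_{t\in[T/L]}\cO Le\,t\ \cong\bigoplus_{t\in[T/L]}\epsilon\Lambda\epsilon\,t=\epsilon\tilde\Lambda\epsilon .
\]
View $W^*$ as a right $\End_\cO(W)$-module. Then $Y=W^*\otimes\cO Hb$ is a Morita $(\cO Hb,\Lambda)$-bimodule, and $\tilde Y=W^*\otimes\cO Gb$ is a Morita $(\cO Gb,\tilde\Lambda)$-bimodule. Therefore $Y\epsilon$ induces a Morita equivalence between $\cO Hb$ and $\cO Le$, and $\tilde Y\epsilon$ induces one between $\cO Gb$ and $\cO Te$.

Let $G\times T$ act on $\tilde Y$ by $(g,t)m=gmt^{-1}$. The subgroup $K_0=(H\times L)\Delta(T)$ stabilizes $Y$, and $\tilde Y=\bigoplus_{g\in[G/H]}gY$ is induced from $Y$. Right multiplication by $\epsilon$ commutes with this action. Thus $Y\epsilon$ is a summand of the $\cO K_0$-module $Y$, and $\tilde Y\epsilon\cong\Ind_{K_0}^{G\times T}(Y\epsilon)$. Moreover $Y$ is a summand of
\begin{equation}\label{Vertex}
W^*\otimes\cO H\cong\Ind_{\Delta(T)}^{K_0}(W^*)\cong\Ind_{\Delta(P)}^{K_0}(U^*).
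\end{equation}
\end{order}

\begin{order}\emph{Proof of Theorem \ref{Main}.}
Set $M=\Ind_{K_0}^K(Y\epsilon)$. We have $K=(H\times\HH)K_0$ and $K_0\cap(H\times\HH)=H\times L$. So Mackey's formula and transitivity of induction give
\[
\Res^K_{H\times\HH}(M)\cong Y\epsilon\otimes_{\cO Le}e\cO\HH,
\qquad
\Ind_K^{G\times\GG}(M)\cong\tilde Y\epsilon\otimes_{\cO Te}e\cO\GG .
\]
By paragraph \ref{Local}, $e$ is full in $\cO\HH\bb$ and in $\cO\GG\bb$. The corners are $\cO Le$ and $\cO Te$, since $exe=0$ for $x\in\GG\setminus T$. Hence the two modules induce Morita equivalences between $\cO Hb$ and $\cO\HH\bb$, and between $\cO Gb$ and $\cO\GG\bb$. Their indecomposable summands are the bimodules of the resulting equivalences between individual blocks.

By \eqref{Vertex}, $M$ is a summand of $\Ind_{\Delta(P)}^K(U^*)$. By Mackey's formula again, a source of any of these indecomposable summands is a summand of a restriction of a conjugate of $U^*$. It is therefore an endopermutation module, and all the equivalences between blocks are basic.\qed
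\end{order}

\end{document}
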